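\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Chromatic numbers of Gaussian and Hurwitz lattices]{Sharp chromatic number exponents for Gaussian and Hurwitz lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the number of colors needed for the Voronoi tessellations of lattices with a Gaussian or Hurwitz structure. Every such lattice of real dimension $n$ can be colored with $2^{n/2}$ colors, the square root of the number known to suffice for all lattices. In each of the two classes, some lattices need $2^{n/2-O(n^{15/16}\log n)}$ colors.
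\end{abstract}

\maketitle

\section{Introduction}

Two points of a lattice $\Lambda\subset\R^n$ are called \emph{adjacent} if their Voronoi cells have a facet in common. The \emph{chromatic number} $\chi(\Lambda)$ is the least number of colors in a coloring of $\Lambda$ that gives adjacent points different colors. Dutour Sikiri\'c, Madore, Moustrou and Vallentin studied this invariant and its growth with the dimension in \cite{DMMV}. Among the values they computed are $\chi(D_4)=4$, $\chi(E_8)=16$ and, for the Leech lattice, $\chi(\Lambda_{24})=4096$.

Their estimates in high dimensions are far apart. The cosets of $2\Lambda$ show that $\chi(\Lambda)\le 2^n$. In the other direction, a color class is the set of centers of a sphere packing, and with the Kabatiansky--Levenshtein bound they deduce that there are lattices with $\chi(\Lambda)\ge 2^{(0.099-o(1))n}$.

The three values quoted above all equal $2^{n/2}$. The three lattices are also all \emph{Hurwitz lattices}, that is, lattices in $\HH^m$ that are left modules over the ring $\mathcal H=\Z[i,j,\frac{1+i+j+k}2]$. In particular they are \emph{Gaussian lattices}, that is, lattices in a complex Euclidean space that are modules over $\Z[i]$. We show that $2^{n/2}$ is the correct exponential order for both classes. Let $\chi_n$ be the largest chromatic number of an $n$-dimensional Gaussian lattice (for $n$ even), or of an $n$-dimensional Hurwitz lattice (for $n$ divisible by four). In either case we prove that
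\begin{equation}\label{main}
2^{\,n/2-Cn^{15/16}\log n}\ \le\ \chi_n\ \le\ 2^{\,n/2},
\end{equation}
where $C$ is an absolute constant. The coloring behind the upper bound is explicit, while the lattices behind the lower bound are found by averaging. We do not determine the growth rate for lattices with no symmetry, to which the upper bound in \eqref{main} does not apply.

Section 2 gives the coloring. It then proves a mean value theorem and uses it to find lattices whose submodules of small rank all have large determinant. Section 3 shows that for these lattices the coloring is optimal up to a subexponential factor. Section 4 discusses Eisenstein lattices and the questions that remain.

We treat the two classes together. The pair $(\K,\OO)$ is either $(\C,\Z[i])$ or $(\HH,\mathcal H)$, we put $d=\dim_\R\K$ and $n=dm$, and an \emph{$\OO$-lattice} is a full lattice in $\K^m=\R^n$ that is closed under left multiplication by $\OO$. The real inner product is written $\langle\cdot,\cdot\rangle$, so that $\langle x,\alpha x\rangle=\mathrm{Re}(\alpha)|x|^2$ for $\alpha\in\K$. We write $\det$ for the covolume of a lattice in its real span, $V_n$ for the volume of the unit ball, and $P_S$ for orthogonal projection onto $S$. If $S$ is a $\K$-subspace, then $P_S$ is $\K$-linear and $\dim S$ denotes its dimension over $\K$. Logarithms are natural.

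\section{Special properties of Gaussian and Hurwitz lattices}

We need three facts about $\OO$. First, every element of $\K$ lies within $1/\sqrt2$ of $\OO$. Hence $\OO$ is Euclidean, and its finitely generated torsion-free modules are free. Second, $|\alpha|^2$ and $2\,\mathrm{Re}(\alpha)$ are integers for $\alpha\in\OO$, and the elements of norm one are units. Third,
\begin{equation}\label{three}
|2\alpha-1|^2\ge3\qquad\text{for all }\alpha\in\OO\setminus\{0,1\}.
\end{equation}
Indeed, $|2\alpha-1|^2=4|\alpha|^2-4\,\mathrm{Re}(\alpha)+1$ is an odd integer. It equals $1$ only if $|\alpha|^2=\mathrm{Re}(\alpha)$, which forces $\alpha\in\{0,1\}$.

By a theorem of Voronoi (see \cite[Ch.~21]{CS}), distinct points $x,y\in\Lambda$ are adjacent exactly when $\pm(x-y)$ are the only shortest vectors in $x-y+2\Lambda$. The vectors of this coset have the form $2z-x-y$ with $z\in\Lambda$. Thus $x$ and $y$ are non-adjacent exactly when some $z\in\Lambda\setminus\{x,y\}$ satisfies
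\begin{equation}\label{witness}
|2z-x-y|\le|x-y|,\qquad\text{or equivalently}\qquad\langle z-x,z-y\rangle\le0.
\end{equation}
We call such a point $z$ a \emph{witness} for $x$ and $y$. It lies in the ball with diameter $[x,y]$, and $x+y-z$ is a witness as well.

\begin{theorem}\label{upper}
Every $\OO$-lattice $\Lambda$ of real dimension $n$ has $\chi(\Lambda)\le2^{n/2}$.
\end{theorem}

\begin{proof}
Color each point by its coset modulo $(1+i)\Lambda$, a subgroup of index $|1+i|^n=2^{n/2}$. Suppose that $x-y=(1+i)u$ with $u\in\Lambda\setminus\{0\}$, and put $z=y+u$. The vectors $z-y=u$ and $z-x=-iu$ are non-zero and orthogonal, so $z$ is a witness.
\end{proof}

The lower bound will come from showing that witnesses force submodules of small determinant. We measure these as follows.

\begin{definition}
A \emph{lattice subspace} of an $\OO$-lattice $\Lambda$ is a $\K$-subspace $S$ spanned by vectors of $\Lambda$. Its \emph{height} is
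\[
h(S)=\frac1d\log\frac{\det(\Lambda\cap S)}{\det(\OO)^{\dim S}},\qquad h(\{0\})=0 .
\]
\end{definition}

Sums and intersections of lattice subspaces are lattice subspaces, and only finitely many lattice subspaces have height below a given bound. If $x\in\Lambda\setminus S$, then $\Lambda\cap(S+\K x)$ contains $(\Lambda\cap S)+\OO x$, whose determinant is $\det(\Lambda\cap S)\det(\OO)\dist(x,S)^d$. Therefore
\begin{equation}\label{step}
h(S+\K x)\le h(S)+\log\dist(x,S),
\end{equation}
with equality when the two modules coincide.

The inequality in the next lemma is the submodularity of heights used by Stuhler \cite{St} and Grayson \cite{Gr}. We also need to know what happens when it is nearly an equality.

\begin{lemma}\label{submod}
Let $A$ and $B$ be lattice subspaces, let $D=A\cap B$, and put
\[
\delta=h(A)+h(B)-h(A+B)-h(D).
\]
Then $\delta\ge0$. If $\delta\le1/8$, then $\Lambda\cap(A+B)=(\Lambda\cap A)+(\Lambda\cap B)$, and
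\[
|\langle a,b\rangle|\le\sqrt{8\delta}\,|a|\,|b|\qquad\text{for all }a\in A\cap D^\perp,\ b\in B\cap D^\perp .
\]
\end{lemma}

\begin{proof}
Let $M_A$ and $M_B$ be the projections of $\Lambda\cap A$ and $\Lambda\cap B$ to $D^\perp$. Then $\det(\Lambda\cap A)=\det(\Lambda\cap D)\det M_A$, and likewise for $B$. Moreover $\det(M_A+M_B)=s\det M_A\det M_B$, where $s\le1$ is the product of the sines of the principal angles between the real subspaces $A\cap D^\perp$ and $B\cap D^\perp$. If $\iota$ is the index of $(\Lambda\cap A)+(\Lambda\cap B)$ in $\Lambda\cap(A+B)$, these formulas give
\[
e^{d\delta}=\iota/s\ge1 .
\]
When $\delta\le1/8$ we have $\iota\le e^{1/2}<2$, so $\iota=1$. The squared cosine of every principal angle is then at most $1-s^2\le2d\delta\le8\delta$.
\end{proof}

We next average over $\OO$-lattices. For a single vector, a Hurwitz mean value theorem was proved by Vance \cite{V}. We need several vectors at once, and obtain this from random sublattices defined modulo a large prime, a device that goes back to Rogers \cite{Ro}.

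Fix $\Delta>0$. For a prime $p$, let $\phi:\OO^m\to\OO/p\OO$ be a uniformly random homomorphism of left $\OO$-modules. Define $\sigma>0$ by $\sigma^n\det(\OO)^mp^d=\Delta$, and put $\Lambda_p=\sigma\ker\phi$. This is an $\OO$-lattice of determinant at most $\Delta$.

\begin{theorem}\label{mean}
Suppose that $dr<m$ and that $\Omega\subset(\K^m)^r$ is compact. Let $N_p$ be the number of $\K$-linearly independent $r$-tuples of vectors of $\Lambda_p$ that belong to $\Omega$. Then
\[
\limsup_{p\to\infty}\mathbb E\,N_p\le\vol(\Omega)/\Delta^r .
\]
\end{theorem}

\begin{proof}
In this proof, implied constants may depend on everything except $p$. Let $(\sigma y_1,\dots,\sigma y_r)\in\Omega$ be an independent tuple with $y_j\in\OO^m$. Put $M=\sum\OO y_j$ and $M'=\OO^m\cap\sum\K y_j$. Since $|y_j|=O(p^{1/m})$, we have $\det M=O(p^{dr/m})$, whereas $\det M'$ is bounded away from zero. So $[M':M]<p$ for large $p$, and restriction is a bijection from $\mathrm{Hom}(M',\OO/p\OO)$ to $\mathrm{Hom}(M,\OO/p\OO)$.

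The module $M'$ is a direct summand of $\OO^m$. It follows that $(\phi(y_1),\dots,\phi(y_r))$ is uniformly distributed, and the tuple lies in $\Lambda_p^r$ with probability $p^{-dr}$. As $\sigma\to0$, the compact set $\Omega$ contains at most $(\vol(\Omega)+o(1))(\sigma^n\det(\OO)^m)^{-r}$ points of $(\sigma\OO^m)^r$. Multiplying the two quantities gives the result.
\end{proof}

From now on we set
\[
\eps=n^{-1/16},\qquad K=\lfloor n^{1/4}\rfloor .
\]

\begin{corollary}\label{good}
For all large $m$ there is an $\OO$-lattice $\Lambda\subset\K^m$ with $\det\Lambda\le V_ne^{2\eps n}$ such that
\begin{equation}\label{H}
h(S)\ge\eps\dim S\qquad\text{for every lattice subspace $S$ with }\dim S\le K .
\end{equation}
\end{corollary}

\begin{proof}
Suppose that a lattice $\Lambda$ violates \eqref{H}, and let $S$ be a violating subspace of least dimension $r$. If $r=1$, then $\Lambda$ has a non-zero vector in the ball $\Omega_1$ of radius $e^\eps$ about the origin.

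Let $r\ge2$. Choose $b_1,\dots,b_r\in\Lambda\cap S$ in turn, so that the component $b_j^*$ of $b_j$ orthogonal to $\K b_1+\dots+\K b_{j-1}$ is non-zero and as short as possible. Because $\OO$ is Euclidean, this is an $\OO$-basis of $\Lambda\cap S$. After subtracting multiples of earlier vectors, we may assume that $b_j=b_j^*+\sum_{l<j}\mu_{jl}b_l^*$ with $|\mu_{jl}|^2\le1/2$.

Put $t_j=|b_j^*|$. The choice of $b_j$ gives $t_j^2\le t_{j+1}^2+t_j^2/2$, the minimality of $r$ gives $t_1\ge1$, and $\prod t_j=e^{h(S)}$. With $R=e^{r^2}$, the basis therefore belongs to the compact set $\Omega_r$ defined by
\[
2^{-r/2}\le t_j\le R,\qquad|b_j-b_j^*|\le rR,\qquad t_1\cdots t_r\le e^{\eps r}.
\]

To estimate $\vol(\Omega_r)$, integrate over one vector at a time and write $n_j=n-d(j-1)$. The component $b_j-b_j^*$ contributes at most $(2rR)^{dr}$. The component $b_j^*$ contributes
\[
n_jV_{n_j}t_j^{\,n_j-1}\,dt_j\le n^{dr+1}2^{dr^2}\,V_n\,t_j^{\,n}\,dt_j ,
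\]
where we used $t_j\ge2^{-r/2}$ and $V_{l-1}\le lV_l$. Hence, for $1\le r\le K$,
\[
\vol(\Omega_r)\le\Bigl(V_n\exp\bigl(\eps n+O(r^3+r\log n)\bigr)\Bigr)^r .
\]
The error term is $O(n^{3/4})=o(\eps n)$. With $\Delta=V_ne^{2\eps n}$, it follows that the sum $\sum_{r\le K}\vol(\Omega_r)/\Delta^r$ tends to zero as $n\to\infty$. By Theorem \ref{mean}, if $n$ is large and $p$ is large in terms of $n$, then $\Lambda_p$ satisfies \eqref{H} with probability close to one.
\end{proof}

\section{A lower bound for the chromatic number}

Here we prove that, in a lattice satisfying \eqref{H}, a color class has only $e^{o(n)}$ points in any ball of radius slightly less than $\sqrt2$. The first step does not involve lattices. It extracts from any large set in a ball a few points that are nearly orthogonal about some center, and that also make acute angles at a prescribed point.

\begin{lemma}\label{extract}
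Let $k\ge2$, $\lambda=k^3\log(8n)$ and $\rho\le\sqrt2$. Let $I$ be a finite subset of a ball of radius $\rho$ in $\R^n$, with $|I|\ge e^{3\lambda}$. Then there is $\mu\in\R^n$ with the following property. For every $z_0\in\R^n$ there are distinct $x_1,\dots,x_k\in I$ such that, for all $j\ne l$,
\begin{equation}\label{points}
|x_j-\mu|\le\rho,\qquad|\langle x_j-\mu,x_l-\mu\rangle|\le2/k,\qquad\langle x_j-z_0,x_l-z_0\rangle>0 .
\end{equation}
\end{lemma}

\begin{proof}
For non-empty $J\subseteq I$, let $r(J)$ be the radius of the smallest ball containing $J$. Choose $J$ to maximize $\log|J|-\lambda r(J)^2$, and let $\mu$ be the center of its ball. Comparison with $I$ gives $|J|\ge e^\lambda$.

For a unit vector $v$, the points $x\in J$ with $\langle x-\mu,v\rangle\ge1/k$ satisfy $|x-\mu-v/k|^2\le r(J)^2-1/k^2$. By maximality their number is at most
\[
N=e^{-\lambda/k^2}|J|=(8n)^{-k}|J| .
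\]
Note that $N\ge1$.

Now let $T$ be any non-empty subset of $J\setminus\{z_0\}$. Take a maximal subset of $T$ in which $\langle x-z_0,y-z_0\rangle\le0$ for all distinct $x,y$. It has at most $2n$ elements, by the standard bound for non-zero vectors in $\R^n$ with non-positive inner products. So one of its elements $x$ satisfies $\langle x-z_0,y-z_0\rangle>0$ for at least $|T|/(2n)$ points $y\in T$. From these points discard $x$ itself, and also those with $|\langle x-\mu,y-\mu\rangle|>2/k$, of which there are at most $2N$. The remaining set $T'$ has $|T'|\ge|T|/(2n)-3N$.

Start from $T_0=J\setminus\{z_0\}$, and let $x_{j+1}$ and $T_{j+1}$ be the point and the set that this operation produces from $T_j$. Since $3N\le\frac12(4n)^{-(k-1)}|J|$, induction gives $|T_j|\ge\frac12(4n)^{-j}|J|>0$ for $j\le k-1$. Thus $x_1,\dots,x_k$ are all defined, and they satisfy \eqref{points}.
\end{proof}

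In the next proof, height plays the role of entropy. After conditioning on a few of the $x_j$, two further points are almost independent, and Lemma \ref{submod} then splits any witness for them into two nearly orthogonal parts. The conditioning follows the pinning argument of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. To make height monotone we minimize it over larger subspaces, as Hrushovski does with predimensions in \cite{Hr}.

\begin{theorem}\label{ball}
Let $n$ be large, let $\Lambda$ be an $\OO$-lattice satisfying \eqref{H}, and put $\rho=\sqrt{2-2\eps}$. A set of pairwise non-adjacent points of $\Lambda$ that lies in a ball of radius $\rho$ has at most $\exp(O(n^{15/16}\log n))$ elements.
\end{theorem}

\begin{proof}
Put
\[
\gamma=\frac{\eps}{100},\qquad t=\Bigl\lceil\frac{16}{\gamma^2}\Bigr\rceil,\qquad k=\Bigl\lceil\frac{128\,t}{\eps\gamma^2}\Bigr\rceil,\qquad\lambda=k^3\log(8n).
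\]
Then $\lambda=O(n^{15/16}\log n)$. Also $t/\eps=O(n^{3/16})$, so $2t/\eps+2\le K$ for large $n$. By \eqref{step} and \eqref{H}, every non-zero vector of $\Lambda$ has length greater than $1$.

Suppose that the set has at least $e^{3\lambda}$ elements. Take $\mu$ from Lemma \ref{extract}, let $z_0$ be a lattice point nearest to $\mu$, and let $x_1,\dots,x_k$ satisfy \eqref{points}. For $j\ne l$ we have
\begin{equation}\label{diam}
|x_j-x_l|^2\le2\rho^2+4/k\le4-3\eps .
\end{equation}
Translating everything by $-x_1$, we may assume that $|x_j|\le2$ for all $j$. We shall find two of these points that have no witness.

\medskip
\noindent\emph{Choice of the two points.}
For $X\subseteq\{x_1,\dots,x_k\}$ with $|X|\le t+1$, let $H(X)$ be the least height of a lattice subspace that contains $X$ and has dimension at most $K$. Fix a subspace $[X]$ attaining it. The function $H$ is non-decreasing. Applying \eqref{step} to the span of $X$, and then \eqref{H}, we get
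\[
0\le H(X)\le|X|,\qquad\dim[X]\le|X|/\eps .
\]
Given $X$ with $|X|<t$ and two further distinct points $x,y$ from the list, set
\[
A=[X\cup\{x\}],\qquad B=[X\cup\{y\}],\qquad D=A\cap B,
\]
\[
Q=H(X\cup\{x\})+H(X\cup\{y\})-H(X\cup\{x,y\})-H(X).
\]
With $\delta$ as in Lemma \ref{submod},
\begin{equation}\label{split}
Q=\delta+\bigl(h(D)-H(X)\bigr)+\bigl(h(A+B)-H(X\cup\{x,y\})\bigr).
\end{equation}
All three terms are non-negative, because $X\subseteq D$ and $\dim(A+B)\le K-2$.

Let $F(j)$ be the mean of $H$ over subsets of size $j$. For a uniformly random triple $(X,x,y)$ with $|X|=j$, the mean of $Q$ is $2F(j+1)-F(j)-F(j+2)$. The sum of these means over $0\le j<t$ is
\[
\bigl(F(1)-F(0)\bigr)-\bigl(F(t+1)-F(t)\bigr)\le1 .
\]
Fix a value of $j<t$ for which $\mathbb E\,Q\le1/t$.

By \eqref{points}, the Gram matrix of the vectors $x_l-\mu$ has operator norm at most $4$. Hence $\sum_l|P_A(x_l-\mu)|^2\le4d\dim A\le16t/\eps$. Once $X$ and $x$ are chosen, $A$ is determined and $y$ is uniform among at least $k/2$ points. So $\mathbb E|P_A(y-\mu)|^2\le32t/(\eps k)$, and by symmetry
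\[
\mathbb E\bigl(8Q+|P_A(y-\mu)|^2+|P_B(x-\mu)|^2\bigr)\le\frac8t+\frac{64t}{\eps k}\le\gamma^2 .
\]
We can therefore fix a triple $(X,x,y)$ with
\begin{equation}\label{small}
Q\le\gamma^2/8,\qquad|P_A(y-\mu)|\le\gamma,\qquad|P_B(x-\mu)|\le\gamma .
\end{equation}

Write $\bar u$ for the projection of $u$ to $D^\perp$, and put $A'=A\cap D^\perp$ and $B'=B\cap D^\perp$. Each term of \eqref{split} is at most $\gamma^2/8$, and this has three consequences.
\begin{enumerate}
\item[(i)] $\Lambda\cap(A+B)=(\Lambda\cap A)+(\Lambda\cap B)$, and $|\langle a,b\rangle|\le\gamma|a||b|$ for $a\in A'$, $b\in B'$.
\item[(ii)] If $u\in\Lambda$ and $\bar u\ne0$, then $|\bar u|\ge e^{-\gamma}$. If $u,w\in\Lambda$ and $\bar u,\bar w$ are $\K$-linearly independent, then $|\bar u|\dist(\bar w,\K\bar u)\ge e^{-\gamma}$.
\item[(iii)] If $u\in\Lambda\setminus(A+B)$, then $\dist(u,A+B)\ge e^{-\gamma}$.
\end{enumerate}
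Statement (i) is Lemma \ref{submod}. For (ii), the subspaces $D+\K u$ and $D+\K u+\K w$ contain $X$, so their heights are at least $H(X)\ge h(D)-\gamma$; now apply \eqref{step}. The same argument with $A+B$ in place of $D$ gives (iii).

We also record two estimates. Since $D\subseteq A$ and $D\subseteq B$, \eqref{small} gives
\begin{equation}\label{PD}
|P_D(x-y)|\le2\gamma .
\end{equation}
Next, $\bar x=P_{A'}x=P_{A'}(x-\mu)-P_{A'}(y-\mu)+P_{A'}\bar y$, which has length at most $\rho+3\gamma$ by \eqref{small} and (i). The same holds for $\bar y$. Hence
\begin{equation}\label{short}
|\bar x|^2\le2-\eps,\qquad|\bar y|^2\le2-\eps .
\end{equation}

\medskip
\noindent\emph{Splitting a witness.}
The points $x$ and $y$ are non-adjacent, so they have a witness $z$. By \eqref{witness} and \eqref{diam}, its distance from $(x+y)/2\in A+B$ is at most $\sqrt{1-3\eps/4}<e^{-\gamma}$. So $z\in A+B$ by (iii), and by (i) we can write $z=a+b$ with $a\in\Lambda\cap A$ and $b\in\Lambda\cap B$.

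We claim that
\begin{equation}\label{claim}
\bar a\notin\{0,\bar x\}\quad\Longrightarrow\quad|2\bar a-\bar x|^2\ge2 .
\end{equation}
There are three cases, and in each we use (ii) and $e^{-2\gamma}>1-\eps/2$.
\begin{itemize}
\item If $\bar x=0$, then $|2\bar a|^2\ge4e^{-2\gamma}\ge2$.
\item If $\bar x$ and $\bar a$ are $\K$-linearly independent, then by \eqref{short}
\[
|2\bar a-\bar x|^2\ge4\dist(\bar a,\K\bar x)^2\ge\frac{4e^{-2\gamma}}{2-\eps}\ge2 .
\]
\item Otherwise $\bar x\ne0$ and $\bar a\in\K\bar x$. The projected lattice meets $\K\bar x$ in a module $\OO\bar u$ with $u\in\Lambda$. Writing $\bar x=\beta\bar u$, we have $|\beta|^2\le(2-\eps)e^{2\gamma}<2$, so $\beta$ is a unit. Hence $\bar a=\alpha\bar x$ with $\alpha\in\OO\setminus\{0,1\}$, and \eqref{three} gives $|2\bar a-\bar x|^2\ge3e^{-2\gamma}\ge2$.
\end{itemize}
This proves \eqref{claim}. The same statement holds for $\bar b$ and $\bar y$.

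Put $q=|\bar x|^2+|\bar y|^2\le4$, and note that $|2\bar a-\bar x|=|\bar x|$ when $\bar a\in\{0,\bar x\}$. Suppose that $\bar a\notin\{0,\bar x\}$ or $\bar b\notin\{0,\bar y\}$. Then \eqref{short} and \eqref{claim} give $|2\bar a-\bar x|^2+|2\bar b-\bar y|^2\ge q+\eps$. Using (i), \eqref{witness} and \eqref{PD}, we obtain
\[
(1-\gamma)(q+\eps)\le|2\bar z-\bar x-\bar y|^2\le|x-y|^2\le(1+\gamma)q+4\gamma^2 .
\]
Thus $(1-\gamma)\eps\le8\gamma+4\gamma^2$, which is false. We conclude that one of the vectors $z$, $z-x$, $z-y$, $x+y-z$ belongs to $D$.

\medskip
\noindent\emph{The four remaining possibilities.}
Suppose that $w=z-x$ lies in $D$. Then \eqref{witness} reads $|w|^2\le\langle w,y-x\rangle$, so $|w|\le2\gamma$ by \eqref{PD}. This is impossible for a non-zero lattice vector. The case $z-y\in D$ is the same.

Since $x+y-z$ is also a witness, we may now assume that $z\in D$. Then $z-x\in A$ and $z-y\in B$, and both vectors have length at most $|x-y|\le2$. By \eqref{witness}, \eqref{small} and \eqref{points},
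\begin{align*}
|z-\mu|^2&=\langle z-x,z-y\rangle+\langle z-x,y-\mu\rangle+\langle x-\mu,z-y\rangle+\langle x-\mu,y-\mu\rangle\\
&\le0+2\gamma+2\gamma+2/k<1/4 .
\end{align*}
The lattice point $z_0$ is at least as close to $\mu$ as $z$ is. So $|z-z_0|<1$, which means that $z=z_0$. But $\langle x-z_0,y-z_0\rangle>0$ by \eqref{points}, and this contradicts \eqref{witness}.
\end{proof}

Inequality \eqref{main} is a consequence of Theorem \ref{upper} and the following theorem.

\begin{theorem}\label{final}
There is an absolute constant $C$ such that, for every $m\ge1$, some $\OO$-lattice $\Lambda\subset\K^m$ satisfies
\[
2^{\,n/2-Cn^{15/16}\log n}\le\chi(\Lambda)\le2^{\,n/2}.
\]
\end{theorem}

\begin{proof}
By increasing $C$ we may assume that $n$ is large. Take $\Lambda$ from Corollary \ref{good}. Averaging over translates shows that some ball of radius $\rho=\sqrt{2-2\eps}$ contains at least
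\[
\frac{V_n\rho^n}{\det\Lambda}\ge2^{n/2}(1-\eps)^{n/2}e^{-2\eps n}=2^{\,n/2-O(n^{15/16})}
\]
lattice points. By Theorem \ref{ball}, each color occurs at most $\exp(O(n^{15/16}\log n))$ times among them. This gives the lower bound, and the upper bound is Theorem \ref{upper}.
\end{proof}

\section{Remarks}

Theorem \ref{ball} bounds the size of a single color class, so it gives more than a bound on $\chi$. For the lattices of Corollary \ref{good}, averaging over balls shows that every set of pairwise non-adjacent points has upper density at most $2^{-n/2+o(n)}$ in $\Lambda$. Thus $(1+i)\Lambda$ is, up to a subexponential factor, the densest such set, whether periodic or not.

The proof of Theorem \ref{upper} works for any injective endomorphism $T$ of a lattice with $\langle u,Tu\rangle\ge0$ for all $u$, and gives $\chi(\Lambda)\le\det(1+T)$. For an Eisenstein lattice one can take $T=e^{\pi i/3}$, so $3^{n/2}$ colors suffice. The Eisenstein integers have the three properties listed at the start of Section 2, so the lower bound in \eqref{main} holds for Eisenstein lattices too. For that class the two exponents do not meet.

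We do not know whether the error term in \eqref{main} can be removed. The values $\chi(D_4)$, $\chi(E_8)$ and $\chi(\Lambda_{24})$ show that $\chi_n=2^{n/2}$ for $n=4$, $8$ and $24$, and it would be interesting to decide whether equality holds for infinitely many $n$. We also leave open whether lattices without symmetry can need exponentially more than $2^{n/2}$ colors. By Theorem \ref{upper}, a proof that they can must use some property that every Gaussian lattice lacks.

\end{document}
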